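\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{cor}[lem]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[lem]{Definition}
\newtheorem{rem}[lem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\cF}{\mathcal F}
\newcommand{\cN}{\mathcal N}
\newcommand{\jp}[1]{\langle #1\rangle}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\val}{\operatorname{val}}

\title{\bf Siegel linearization of semilinear heat and Schr\"odinger equations in Sobolev spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove a Siegel linearization theorem, with no loss of derivatives, for the equations $\zeta\partial_tu+(L+m)u+f(x,u)=0$ on the torus $\T^d$, where $f$ is holomorphic in $u$. The operator $L$ is $-\Delta$ plus an arbitrary smooth self-adjoint convolution potential or, if $d=1$, an arbitrary smooth real multiplicative potential. For $s>d$, and for all masses $m$ outside a set of Hausdorff dimension at most $d/s$, every such equation is analytically conjugate to its linear part on a ball of the Sobolev space $H^s$. In the Schr\"odinger case it follows that all small solutions are global and almost periodic. A single smooth convolution potential shows that the bound $d/s$ is attained and that the statement fails for every mass when $d/2<s\le d$. The proof uses no Diophantine condition. It bounds a fractional power of the small divisors, summed over all the trees of the formal solution.
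\end{abstract}

\tableofcontents

\section{Introduction}

This article deals with the Siegel problem for partial differential equations: one asks for an analytic change of unknown that turns a semilinear evolution equation into its linear part near an equilibrium. We require this change of unknown to be defined on a full neighbourhood of the equilibrium in a Sobolev space, and to take its values in the same space.

\subsection{Overview}

The Taylor coefficients of the map that linearizes a holomorphic vector field with eigenvalues $\lambda_j$ are obtained by dividing repeatedly by the numbers $\lambda_{j_1}+\dots+\lambda_{j_n}-\lambda_j$. In finite dimension, Siegel \cite{Si52} proved convergence when their moduli are bounded below by a negative power of $n$, and Bruno \cite{Br71} weakened this hypothesis. Consider now the equation
\begin{equation}\label{eq:pde}
\zeta\,\partial_tu+(L+m)u+f(x,u)=0,\qquad x\in\T^d=(\R/2\pi\Z)^d,
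\end{equation}
where $L$ is self-adjoint with eigenvalues $\mu_j$, the mass $m$ is real, and $f=O(u^2)$ is holomorphic in $u$. This is a reaction-diffusion equation for $\zeta=1$ and a Schr\"odinger equation for $\zeta=\pm i$. In both cases the divisors are
\begin{equation}\label{eq:div}
\mu_{j_1}+\dots+\mu_{j_n}-\mu_j+(n-1)m,\qquad n\ge2 .
\end{equation}
There are infinitely many of them for each $n$. The usual lower bounds deteriorate as the indices grow, so that each division costs derivatives.

The first infinite-dimensional versions of Siegel's theorem are due to Nikolenko \cite{Ni76,Ni86} and Zehnder \cite{Ze78}. As pointed out in \cite{PS22}, their small divisor hypotheses are seldom satisfied. Procesi and Stolovitch \cite{PS22} used instead Bourgain's Diophantine condition \cite{Bo05}, which is typical when the eigenvalues are drawn independently at random. Under this condition they showed that a formally linearizable, translation-invariant Hamiltonian is analytically linearizable. Massetti, Procesi and Stolovitch \cite{MPS25} then treated holomorphic vector fields. These two articles allow for resonances, which we do not. They work in Gevrey spaces, and the conjugacy acts on a smaller space than the one in which the data are given.

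Other results concern weaker forms of the problem: normal forms of finite order \cite{Ba05}, topological conjugacy for scalar reaction-diffusion equations \cite{Lu91}, or the solutions of $i\partial_tu=\Delta u+u^p$ supported on positive Fourier modes, for which there are no small divisors \cite{Ja21}. To our knowledge, the question of analytic linearization in a Sobolev space in the presence of a general potential has remained open, even for $d=1$.

We answer it with the potential fixed and the mass as the only parameter. Let $L$ be $-\Delta$ plus a smooth convolution potential on $\T^d$, or a Hill operator $-\partial_x^2+V(x)$ with smooth $V$. (Section~\ref{sec:data} contains a third class, which includes the Swift--Hohenberg operator.) Denote by $E_s(L)$ the set of masses for which at least one analytic nonlinearity fails to be linearizable in $H^s$. We obtain in Theorem~\ref{thm:main} of Section~\ref{sec:conv} the bound
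\begin{equation}\label{eq:dim}
\dim_H E_s(L)\le \frac ds\qquad\text{for all } s>d .
\end{equation}
In particular $E_s(L)$ has Lebesgue measure zero. For example, for every smooth real $V$, every $s>1$ and almost every $m$, \emph{all} the solutions of
\[
i\partial_tu=-\partial_x^2u+V(x)u+mu+u^2,\qquad x\in\T,
\]
that start close to $0$ in $H^s$ are global and almost periodic. The same change of unknown linearizes the corresponding heat equation, whatever the number of unstable directions.

Theorem~\ref{thm:sharp} shows that \eqref{eq:dim} cannot be improved. In each dimension there is a smooth convolution potential for which equality holds for all $s>d$, while $E_s(L)=\R$ for $d/2<s\le d$.

Our starting point is the expansion of the conjugacy as a sum over trees, a classical tool in small divisor problems \cite{Ec92,El96}. The estimate of this sum has three ingredients.

\smallskip\noindent
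-- We raise the product of the inverse divisors of each tree to a power $\theta<1$ and bound the sum over all trees. Fractional powers play a similar part in the work of Aizenman and Molchanov \cite{AM93} on localization.

\smallskip\noindent
-- The highest frequency of a tree carries no decay in a Sobolev norm. We therefore group the trees that differ only by this frequency into one family, and count each family once.

\smallskip\noindent
-- When a tree is cut at all the nodes with a small divisor, each upper piece again has a small divisor, up to a factor controlled by its degree. This principle goes back to Siegel, and we use it in the form found in the proof of the counting lemma of Fauvet, Menous and Sauzin \cite[Lemma~6.1]{FMS25}. It allows us to attach majorants to dyadic intervals of masses, and then to count the intervals whose majorant is too large.

\subsection{Plan}

\noindent
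-- Section~\ref{sec:problem} describes the operators and the nonlinearities, states the conjugacy equation and discusses the hypotheses.

\smallskip\noindent
-- Section~\ref{sec:formal} gives the tree expansion and defines the families of trees, with the norms that go with them.

\smallskip\noindent
-- Section~\ref{sec:analytic} contains Theorems~\ref{thm:main} and~\ref{thm:sharp} and the consequences for the flows. The proofs are complete there except for one estimate, Theorem~\ref{thm:estim}.

\smallskip\noindent
-- Section~\ref{sec:cuts} studies the operation of cutting a tree, and the set of masses at which a given family resonates.

\smallskip\noindent
-- Section~\ref{sec:estim} proves Theorem~\ref{thm:estim}.

\smallskip\noindent
-- Appendix~\ref{sec:hill} proves a bound on products of eigenfunctions of Hill operators that is used in Section~\ref{sec:formal}.

\subsection{Outlook}

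The proof uses the special form of $L$ only through Lemmas~\ref{lem:coeff} and~\ref{lem:thin}. We do not treat multiplicative potentials in dimension $d\ge2$, for which these lemmas would have to be replaced. Our example of optimality is a convolution potential, and it would be interesting to know whether \eqref{eq:dim} can be an equality for a Hill operator. Finally, we rely on the fact that every divisor \eqref{eq:div} really depends on $m$. This is not so for gauge-invariant Hamiltonian equations, whose resonances are an obstruction to linearization.

\section{The linearization problem for semilinear equations on the torus}\label{sec:problem}

We equip $\T^d$ with its normalized Lebesgue measure and set $\jp k=1+|k|$. We denote by $\ell^2_s$ the space of complex sequences on $\Z^d$ with $\|z\|_s^2=\sum\jp k^{2s}|z_k|^2<\infty$. We always assume $s>d/2$, so that $\ell^2_s$ embeds in $\ell^1$ and is an algebra for convolution.

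\subsection{Linear parts and nonlinear parts}\label{sec:data}

Throughout the paper, $L$ belongs to one of three classes.
\begin{itemize}
\item[(I)] $d\ge1$ and $Le^{ik\cdot x}=(|k|^2+V_k)e^{ik\cdot x}$. The sequence $(V_k)$ is real and rapidly decreasing, that is, $O(\jp k^{-N})$ for every $N$.
\item[(II)] $d=1$ and $L=-\partial_x^2+V(x)$ with $V\in C^\infty(\T,\R)$.
\item[(III)] $d=1$ and $Le^{ikx}=(\Phi(k)+V_k)e^{ikx}$. Here $\Phi$ is a non-constant real polynomial that is bounded below, and $(V_k)$ is any bounded real sequence.
\end{itemize}
There is an orthonormal basis $(\phi_j)_{j\in\Z^d}$ of $L^2$ with $L\phi_j=\mu_j\phi_j$. In cases (I) and (III) we take $\phi_j=e^{ij\cdot x}$. In case (II) we label the eigenvalues so that $\mu_0\le\mu_{-1}\le\mu_1\le\mu_{-2}\le\mu_2\le\cdots$. Then
\begin{equation}\label{eq:hill}
|\mu_j-j^2|\le\|V\|_\infty,\qquad (\mu_j-\mu_{-j})_{j\in\Z}\ \text{is rapidly decreasing}.
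\end{equation}
The first property follows from the min-max principle. The second is the classical fact that the spectral gaps of a smooth periodic potential shrink faster than any power \cite{Ho63,Po11}.

A function $u=\sum u_j\phi_j$ belongs to the complex Sobolev space $H^s$ if and only if $(u_j)\in\ell^2_s$, with equivalent norms. In case (II) this holds because $H^s$ is the domain of $(L+c)^{s/2}$ for large $c$. We use the norm $\|u\|_s=\|(u_j)\|_s$, which is preserved by $e^{itL}$.

We denote by $\cF_s$ the set of nonlinearities
\[
f(x,u)=\sum_{n\ge2}f_n(x)u^n\qquad\text{such that}\quad \|f_n\|_s\le C^n\ \text{for some } C .
\]
It contains all the holomorphic germs $f(u)=O(u^2)$. Each $f\in\cF_s$ defines a holomorphic map near $0$ in $H^s$, whose $j$th coordinate is
\begin{equation}\label{eq:F}
f(\cdot,u)_j=\sum_{n\ge2}\ \sum_{j_1,\dots,j_n}F_j^{j_1\dots j_n}u_{j_1}\cdots u_{j_n},
\qquad F_j^{j_1\dots j_n}=\int f_n\,\phi_{j_1}\cdots\phi_{j_n}\overline{\phi_j}.
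\end{equation}

\subsection{The conjugacy equation and the set $E_s(L)$}

The substitution $u=h(\xi)$ sends the solutions of $\zeta\partial_t\xi+(L+m)\xi=0$ to solutions of \eqref{eq:pde} when
\begin{equation}\label{eq:conj}
\boxed{\ \mathrm dh(\xi)\,(L+m)\xi-(L+m)\,h(\xi)=f(\cdot,h(\xi)).\ }
\end{equation}
This equation does not involve $\zeta$.

\begin{Def}
A \emph{linearization in $H^s$} of $(L+m,f)$ is a holomorphic map $h$ from a ball of $H^s$ centred at $0$ into $H^s$, with $h(0)=0$ and $\mathrm dh(0)=\mathrm{id}$, that satisfies \eqref{eq:conj} coordinatewise at every point $\xi$ of the ball with finitely many nonzero coordinates. We denote by $E_s(L)$ the set of $m\in\R$ such that, for some $f\in\cF_s$, there is no linearization in $H^s$.
\end{Def}

We call $m$ \emph{resonant} if one of the numbers \eqref{eq:div} vanishes. The resonant masses form a countable set.

\begin{lem}\label{lem:unique}
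If $m$ is non-resonant, there is at most one germ of linearization. Every resonant mass belongs to $E_s(L)$.
\end{lem}

\begin{proof}
Expand $h_j(\xi)=\sum h_{j,\alpha}\xi^\alpha$ on the span of finitely many eigenfunctions. For $\xi^\alpha=\xi_{j_1}\cdots\xi_{j_n}$ with $n\ge2$, equation \eqref{eq:conj} gives
\begin{equation}\label{eq:rec}
\bigl(\mu_{j_1}+\dots+\mu_{j_n}-\mu_j+(n-1)m\bigr)\,h_{j,\alpha}=\text{coefficient of $\xi^\alpha$ in } f(\cdot,h(\xi))_j .
\end{equation}
The right-hand side involves only terms of $h$ of degree less than $n$. Uniqueness follows by induction and density.

If the divisor in \eqref{eq:rec} vanishes, take $f=\overline{\phi_{j_1}\cdots\phi_{j_n}}\,\phi_j\,u^n$. The right-hand side is then a positive multiple of $\int|\phi_{j_1}\cdots\phi_{j_n}\phi_j|^2$. It is not zero, since each eigenfunction has finitely many zeros.
\end{proof}

\subsection{Remarks on the hypotheses}

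Let $\Omega(n)$ be the infimum of the moduli of the numbers \eqref{eq:div} for a given $n$. If $L=-\Delta$, then $\Omega(n)\ge\dist((n-1)m,\Z)$. This is a one-frequency problem, for which we claim nothing new.

A potential changes the picture. For the operator of Theorem~\ref{thm:sharp}, every $m$ satisfies $\Omega(n+2)\le2^{-dn(n+1)/2}$ for all large $n$ (see \eqref{eq:Delta}). The conditions of Siegel and Bruno thus fail for every mass, although Theorem~\ref{thm:main} applies.

Some restriction on the spectrum is unavoidable. Take $d=2$, $L=-\partial_{x_1}^2-\alpha\,\partial_{x_2}^2$ with $\alpha>0$ irrational, $f=u^2$ and $q=(1,1)$. For $k=(k_1,k_2)\neq q$, the coefficient of $\xi_q\xi_k$ in $h_{k+q}$ would have to be $2/(m-2k_1-2\alpha k_2)$. This is unbounded in $k$, which contradicts the Cauchy inequalities for every $m$ and every $s$.

\section{Formal linearization and decorated trees}\label{sec:formal}

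\subsection{The tree expansion}

An \emph{indexed tree} $T$ is a finite planar rooted tree in which every vertex $v$ bears an index $j_v\in\Z^d$. Each vertex is either a \emph{leaf} or a \emph{node} with $n_v\ge2$ children, and the root is a node. We picture the root at the bottom. The \emph{degree} $|T|\ge1$ is the number of leaves minus one. Thus $|T|=\sum(n_v-1)$, there are at most $|T|$ nodes, and $\sum n_v\le2|T|$.

The \emph{divisor} $\delta_T$ and the \emph{resonant mass} $m_T$ of $T$ are defined by
\begin{equation}\label{eq:delta}
\delta_T(m)=\sum_{l\text{ leaf}}(\mu_{j_l}+m)-(\mu_{j_{\rm root}}+m)=|T|\,(m-m_T).
\end{equation}
For a node $v$, we write $\delta_v$ for the divisor of the subtree formed by $v$ and its descendants. We write $F_v$ for the coefficient \eqref{eq:F} whose lower index is $j_v$ and whose upper indices are those of the children of $v$. For non-resonant $m$, we consider the series
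\begin{equation}\label{eq:h}
h_j(\xi)=\xi_j+\sum_{T:\ j_{\rm root}=j}\val(T),\qquad
\val(T)=\prod_{v\text{ node}}\frac{F_v}{\delta_v(m)}\prod_{l\text{ leaf}}\xi_{j_l}.
\end{equation}
All the small divisors are contained in the numbers
\[
\Pi_m(T)=\prod_{v\text{ node}}|\delta_v(m)|^{-1}.
\]

\subsection{Momenta and decorated trees}

Let $\Sigma=\{+1\}$ in cases (I) and (III), and $\Sigma=\{+1,-1\}$ in case (II).

\begin{lem}\label{lem:coeff}
For each $f\in\cF_s$ there are a constant $C$ and non-negative sequences $g_n$, with $\|g_n\|_s\le C^n$, that have the following property. Given $j,j_1,\dots,j_n\in\Z^d$ and $\sigma\in\Sigma$, one can choose $\sigma_1,\dots,\sigma_n\in\Sigma$ so that
\[
|F_j^{j_1\dots j_n}|\le g_n(\sigma j-\sigma_1j_1-\dots-\sigma_nj_n).
\]
\end{lem}

In cases (I) and (III) one takes $g_n=|\hat f_n|$. Case (II) is proved in Appendix~\ref{sec:hill}. We record the argument of $g_n$ on an extra leaf.

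\begin{Def}
A \emph{decorated tree} is an indexed tree together with a sign $\sigma_v\in\Sigma$ at each vertex. The \emph{momentum} of $v$ is $k_v=\sigma_vj_v$. We give each node one more child, its \emph{auxiliary leaf}, whose momentum is determined by the rule that the momentum of a node is the sum of the momenta of all its children. The other leaves are called \emph{ordinary}.
\end{Def}

A decorated tree inherits $|T|$, $n_v$, $\delta_v$, $m_T$ and $\Pi_m(T)$ from the underlying indexed tree. It has $|T|+1$ ordinary leaves and at most $2|T|+1$ leaves in all. Its \emph{skeleton} is what remains when indices and momenta are erased and signs are kept. The number of skeletons of degree $n$ grows at most exponentially. A decorated tree amounts to a skeleton and an arbitrary choice of momenta at all its leaves.

Given $\xi\in H^s$, put $z_l=|\xi_{\sigma_lk_l}|$ if $l$ is an ordinary leaf, and $z_l=g_{n_v}(k_l)$ if $l$ is the auxiliary leaf of $v$. Define
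\[
\bar h^{(n)}_k(\xi)=\sum_{T}\Pi_m(T)\prod_{l\text{ leaf}}z_l,
\]
where the sum is over the decorated trees of degree $n$ and root momentum $k$.

\begin{prop}\label{prop:formal}
Let $m$ be non-resonant. Suppose that there is $C$ such that
\begin{equation}\label{eq:major}
\|\bar h^{(n)}(\xi)\|_s\le C^n\|\xi\|_s^{n+1}\qquad\text{for all } n\ge1,\ \xi\in H^s.
\end{equation}
Then \eqref{eq:h} defines a linearization in $H^s$ of $(L+m,f)$.
\end{prop}

\begin{proof}
Decorate an indexed tree by giving its root the sign $+1$ and choosing the other signs from the bottom up by means of Lemma~\ref{lem:coeff}. Then $|\val(T)|\le\Pi_m(T)\prod z_l$. By \eqref{eq:major}, the trees of degree $n$ contribute to \eqref{eq:h} an absolutely convergent homogeneous polynomial of degree $n+1$, of norm at most $C^n$. Hence $h$ is holomorphic near $0$ and tangent to the identity.

Let $\xi$ be small, with finitely many nonzero coordinates. The operator $\sum_i(\mu_i+m)\xi_i\partial_{\xi_i}-(\mu_j+m)$ multiplies the monomial $\val(T)$ by $\delta_T(m)$. The $j$th coordinate of the left-hand side of \eqref{eq:conj} is therefore $\sum_T\delta_T(m)\val(T)$. Removing the root of each tree, we find
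\[
\sum_{T:\ j_{\rm root}=j}\delta_T(m)\val(T)=\sum_{n\ge2}\ \sum_{j_1,\dots,j_n}F_j^{j_1\dots j_n}\,h_{j_1}(\xi)\cdots h_{j_n}(\xi)=f(\cdot,h(\xi))_j .
\]
These sums converge absolutely, because $|F_j^{j_1\dots j_n}|$ grows at most exponentially in $n$ and the sequence $(|\xi_j|+\sum_n\bar h_j^{(n)}(\xi))_j$ is small in $\ell^1$.
\end{proof}

\subsection{Families of trees and the norms $\cN_r$}

From now on, ``tree'' means decorated tree. A \emph{marked tree} $(T,\ell)$ is a tree with a distinguished leaf $\ell$, ordinary or auxiliary. Its \emph{spine} is the path from the root to $\ell$, both ends included. Adding the same vector of $\Z^d$ to all the momenta on the spine, and keeping the signs, produces another marked tree. We call it a \emph{translate} of $(T,\ell)$.

\begin{Def}
A \emph{family} $S$ is the set of all the translates of a marked tree. Its degree is $|S|=|T|$ and, for a fixed exponent $a>d$, its \emph{weight} is
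\[
w(S)=w(T,\ell)=\prod_{l\text{ leaf},\ l\ne\ell}\jp{k_l}^{-a}.
\]
For a non-negative function $X$ on the set of trees and $r>0$, we set
\[
X(S)=\sup_{(T,\ell)\in S}X(T),\qquad \cN_r(X)=\sum_S w(S)\,r^{|S|}X(S).
\]
\end{Def}

A family has exactly one member with a prescribed root momentum. It is determined by its skeleton, its marked leaf and the momenta of the other leaves. Since $\sum\jp k^{-a}<\infty$, there is a constant $C_0$ such that
\begin{equation}\label{eq:total}
\sum_{|S|=n}w(S)\le C_0^n\qquad\text{for all } n\ge1 .
\end{equation}

\section{Solution of the analytic linearization problem}\label{sec:analytic}

We will prove in Section~\ref{sec:estim} (Theorem~\ref{thm:estim}) that, given $a>d$ and $0<\theta<1$, all the masses outside a set of Hausdorff dimension at most $\theta$ are non-resonant and satisfy
\begin{equation}\label{eq:key}
\cN_r(\Pi_m^{\,\theta})<\infty\qquad\text{for some } r>0 .
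\end{equation}
This property does not involve $f$. We assume it for the moment and derive its consequences.

\subsection{Convergence}\label{sec:conv}

\begin{thm}\label{thm:main}
Let $L$ be of class \textup{(I)}, \textup{(II)} or \textup{(III)}, and let $s>d$. Then $\dim_HE_s(L)\le d/s$. In particular, for almost every $m\in\R$, the pair $(L+m,f)$ has a linearization in $H^s$ for every $f\in\cF_s$.
\end{thm}

\begin{proof}
Fix $\theta\in(d/s,1)$ and take $a=s\theta>d$. We show that \eqref{eq:key} implies \eqref{eq:major} for every $f\in\cF_s$. This gives $\dim_HE_s(L)\le\theta$, and the theorem follows by letting $\theta$ tend to $d/s$.

Let $M=\cN_r(\Pi_m^{\,\theta})$, and fix $n$ and $k$. In each tree $T$ of degree $n$ and root momentum $k$, mark a leaf $\ell$ for which $\jp{k_\ell}$ is maximal. Since $k$ is the sum of the momenta of the leaves, $\jp k\le(2n+1)\jp{k_\ell}$. Hence
\[
\gamma_T:=\Pi_m(T)\,\jp k^s\prod_{l\text{ leaf}}\jp{k_l}^{-s}\le(2n+1)^s\bigl(w(T,\ell)\,\Pi_m(T)^\theta\bigr)^{1/\theta}.
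\]
These marked trees have the same root momentum, so they belong to distinct families. Therefore
\[
\Bigl(\sum_T\gamma_T^2\Bigr)^{1/2}\le\Bigl(\sum_T\gamma_T^\theta\Bigr)^{1/\theta}\le\Gamma_n:=(2n+1)^s(Mr^{-n})^{1/\theta},
\]
uniformly in $k$. The Cauchy--Schwarz inequality yields
\[
\jp k^{2s}\,\bar h_k^{(n)}(\xi)^2\le\Gamma_n^2\sum_T\prod_{l\text{ leaf}}\jp{k_l}^{2s}z_l^2 .
\]
When we sum over $k$, the momenta of the leaves become independent variables. We get
\[
\|\bar h^{(n)}(\xi)\|_s^2\le\Gamma_n^2\,\|\xi\|_s^{2n+2}\sum_{\substack{\text{skeletons}\\ \text{of degree } n}}\ \prod_{v\text{ node}}\|g_{n_v}\|_s^2 .
\]
As $\sum n_v\le2n$, this is a bound of the form \eqref{eq:major}.
\end{proof}

\subsection{Consequences for the flows}

Let $\zeta\ne0$ with $\operatorname{Re}\zeta\ge0$. Then $e^{-t(L+m)/\zeta}$ is a strongly continuous semigroup on $H^s$, and a group of isometries if $\zeta=\pm i$. By a solution of \eqref{eq:pde} we mean a continuous $H^s$-valued solution of Duhamel's formula. It is determined by its initial value, since $f$ is locally Lipschitz in $H^s$.

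\begin{cor}\label{cor:flow}
Let $s>d$, $m\notin E_s(L)$ and $f\in\cF_s$. The linearization $h$ is a biholomorphism from a ball of $H^s$ onto a neighbourhood of $0$. The solution of \eqref{eq:pde} with $u(0)=h(\xi)$ is
\[
u(t)=h\bigl(e^{-t(L+m)/\zeta}\xi\bigr)
\]
as long as the argument of $h$ stays in this ball. Moreover:
\begin{itemize}
\item[\textup{(i)}] If $\zeta=\pm i$, every solution with $\|u(0)\|_s$ small enough is global, is almost periodic as a map from $\R$ to $H^s$, and satisfies $\|u(t)\|_s\le2\|u(0)\|_s$ for all $t$.
\item[\textup{(ii)}] If $\zeta=1$ and both $L$ and $f$ preserve real-valued functions, then $h$ restricts to a real-analytic conjugacy near $0$ in $H^s(\T^d,\R)$.
\end{itemize}
\end{cor}

\begin{proof}
On a small ball, $h$ is a Lipschitz biholomorphism by the inverse function theorem. If $\xi$ has finitely many nonzero coordinates, \eqref{eq:conj} and the chain rule show that $u(t)$ is a solution. In general we truncate $\xi$. The linear solutions converge uniformly on compact time intervals, and Duhamel's formula passes to the limit.

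In case (i), the linear solution has constant norm and the convergence is uniform on $\R$. Thus $u$ is a uniform limit of quasi-periodic functions. The bound follows from $h(\xi)=\xi+O(\|\xi\|_s^2)$. In case (ii), the map $\xi\mapsto\overline{h(\bar\xi)}$ is also a linearization, so it equals $h$ by Lemma~\ref{lem:unique}.
\end{proof}

Near a smooth equilibrium $u_*$, a scalar equation $\partial_tu=\partial_x^2u+G(x,u)$ with real-analytic $G$ has the form \eqref{eq:pde} with $L$ of class (II). It thus becomes analytically linearizable at $u_*$, in $H^s$ with $s>1$, when $G$ is replaced by $G-m(u-u_*)$ for almost any $m$. Class (III) covers the Swift--Hohenberg equation $\partial_tu+(1+\nu\partial_x^2)^2u+mu+u^3=0$ for every $\nu>0$.

\subsection{Optimality}

\begin{thm}\label{thm:sharp}
For every $d\ge1$ there is an operator $L$ of class \textup{(I)} such that
\[
E_s(L)=\R\quad\text{for } d/2<s\le d,\qquad\qquad \dim_HE_s(L)=d/s\quad\text{for } s>d .
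\]
\end{thm}

\begin{proof}
\emph{The potential.} For $i\ge1$ let $\Lambda_i=\{2^i,\dots,2^{i+1}-1\}^d$, a set with $2^{id}$ elements. Put $K_n=2^{dn(n+1)/2}=\prod_{i\le n}2^{id}$. Let $k\mapsto V_k$ map $\Lambda_i$ bijectively onto $\{2b/K_i:\ b=0,\dots,2^{id}-1\}$, and vanish outside the sets $\Lambda_i$. On $\Lambda_i$ we have $0\le V_k<2/K_{i-1}$, so $(V_k)$ is rapidly decreasing. By expansion in mixed radix, the sums $V_{k_1}+\dots+V_{k_n}$ with $k_i\in\Lambda_i$ take all the values $2b/K_n$, $b=0,\dots,K_n-1$.

\smallskip
\emph{A small divisor in each large degree.} Given $m$ and $n$, we can therefore choose $k_i\in\Lambda_i$ for $i\le n$, and an integer $y=O(n)$, such that
\begin{equation}\label{eq:Delta}
\Bigl|2y+\sum_{i\le n}V_{k_i}+(n+1)m\Bigr|=\Delta_n(m):=\dist\bigl((n+1)m,\ 2K_n^{-1}\Z\bigr)\le K_n^{-1}.
\end{equation}
Let $e=(1,0,\dots,0)$ and $k_{n+1}=-e-k_1-\dots-k_n$. For any $k\in\Z^d$, the integer $|k|^2$ has the parity of the sum of the coordinates of $k$. Hence $\sum_{i\le n+1}|k_i|^2$ is odd, and we can define an integer $t$ by
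\[
\sum_{i\le n+1}|k_i|^2-2t-1=2y .
\]
Put $N=n+2$, $k_N=-te$ and $k=k_1+\dots+k_N=-(t+1)e$. For large $n$ we have $t\ge4^{n-1}>|k_{n+1}|$. Then $k_1,\dots,k_N$ are distinct, and $V$ vanishes at $k_{n+1}$, $k_N$ and $k$. Consequently
\[
|\mu_{k_1}+\dots+\mu_{k_N}-\mu_k+(N-1)m|=\Delta_n(m).
\]

\smallskip
\emph{Divergence.} We claim that
\begin{equation}\label{eq:limsup}
\Delta_n(m)\le K_n^{-s/d}\ \text{ for infinitely many } n\quad\Longrightarrow\quad m\in E_s(L).
\end{equation}
By Lemma~\ref{lem:unique} we may assume that $m$ is non-resonant. Consider the entire function $f(u)=\sum_{N\ge2}\varepsilon_N(N!)^{-1/4}u^N$, with signs $\varepsilon_N=\pm1$. The recursion \eqref{eq:rec} involves only finite sums here, and it determines all the coefficients $h_{j,\alpha}$. Let $c_N$ be the coefficient of $\xi_{k_1}\cdots\xi_{k_N}$ in $h_k$. Then
\[
|c_N|=\bigl|\varepsilon_N(N!)^{3/4}+G_N\bigr|\big/\Delta_n(m),
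\]
where $G_N$ depends only on $m$ and $\varepsilon_2,\dots,\varepsilon_{N-1}$. We choose the signs successively so that, for all large $N$,
\begin{equation}\label{eq:lower}
|c_N|\ge(N!)^{3/4}/\Delta_n(m).
\end{equation}

Suppose that a linearization exists. It is bounded by $1$ on a closed ball of some radius $R$, and this ball contains the polydisc $|\xi_{k_i}|\le RN^{-1/2}\jp{k_i}^{-s}$, $i\le N$. We have $\jp{k_N}\le\jp k$, and $\jp{k_i}=O(2^i)$ for $i\le n+1$. The Cauchy inequalities thus give
\[
|c_N|\le\jp k^{-s}R^{-N}N^{N/2}\prod_{i\le N}\jp{k_i}^s\le C^NN^{N/2}K_n^{s/d}.
\]
With \eqref{eq:lower}, this yields $(N!)^{3/4}\le C^NN^{N/2}$ for infinitely many $N$, which is false. This proves \eqref{eq:limsup}.

\smallskip
\emph{Conclusion.} If $s\le d$, then \eqref{eq:Delta} shows that \eqref{eq:limsup} applies to every $m$.

For $s>d$ we use the mass transference principle \cite[Theorem~2]{BV06}, in the following form. Let $0<\tau<1$, and consider a sequence of intervals with centres $x_i$ and radii $r_i\to0$. Suppose that almost every real number lies in infinitely many of the intervals with centres $x_i$ and radii $r_i^\tau$. Then the set of points lying in infinitely many of the original intervals has infinite $\tau$-dimensional Hausdorff measure.

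Take $\tau=d/s$ and, for each $n$, the intervals of radius $K_n^{-s/d}/(n+1)$ centred at the points of $\frac{2}{(n+1)K_n}\Z\cap[-n,n]$. The enlarged radii exceed $\frac1{(n+1)K_n}$, so the enlarged intervals cover $[-n,n]$. By \eqref{eq:limsup}, $\dim_HE_s(L)\ge d/s$. Theorem~\ref{thm:main} gives the opposite inequality.
\end{proof}

\begin{rem}
For $s\le d$, one and the same $f$ fails to be linearizable for almost every $m$. Indeed, draw the signs independently and uniformly. For each non-resonant $m$ and each large $N$, inequality \eqref{eq:lower} holds with conditional probability at least $1/2$ given the previous signs. It therefore holds infinitely often almost surely, which is enough for the contradiction. One concludes by Fubini's theorem.
\end{rem}

\section{Cuts and resonant masses}\label{sec:cuts}

\subsection{Cutting a tree}

An \emph{inner node} is a node other than the root. A \emph{cut} of a tree $T$ is any set $c$ of inner nodes; one of them may be a descendant of another. Split each $v\in c$ into an ordinary leaf, which stays attached to the parent of $v$, and a root, which keeps the children of $v$. Both retain the sign and the momentum of $v$.

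This breaks $T$ into $\#c+1$ trees, called \emph{pieces}. The \emph{bottom piece} $R^c$ contains the root of $T$. For each $v\in c$ there is an \emph{upper piece} $P_v^c$ with root $v$. The degrees of the pieces add up to $|T|$.

\begin{lem}\label{lem:piece}
If $|\delta_v(m)|\le\rho$ for all $v\in c$, then every upper piece $P$ satisfies $|m-m_P|\le3\rho$.
\end{lem}

\begin{proof}
Let $P=P_v^c$. By \eqref{eq:delta}, $\delta_P=\delta_v-\sum_u\delta_u$, where $u$ runs through the elements of $c$ that are leaves of $P$. There are at most $|P|+1$ of them. Hence $|P|\,|m-m_P|\le(|P|+2)\rho\le3|P|\rho$.
\end{proof}

\subsection{A product on functions of trees}

For non-negative functions $X$ and $Y$ on the set of trees, we define
\[
(X\star Y)(T)=\max_{c\text{ cut of }T}\ X(R^c)\prod_{v\in c}Y(P^c_v).
\]

\begin{prop}\label{prop:star}
Let $r>0$ and $0<\beta\le1$. If $\cN_r(Y)\le(3a)^{-a}\beta^{a+1}$, then
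\[
\cN_{r'}(X\star Y)\le\cN_r(X),\qquad\text{where } r'=e^{-3\beta}r .
\]
\end{prop}

\begin{proof}
\emph{Marking the pieces.} Let $(T,\ell)$ be a marked tree and $c$ a cut of $T$. If the root of a piece is on the spine, exactly one of its leaves is on the spine, and we mark that leaf. In any other piece $P_v^c$, we mark the leftmost leaf $\ell_v$ among those for which $\jp{k_l}$ is maximal (auxiliary leaves being drawn as first children). Then $\jp{k_v}\le(2|P_v^c|+1)\jp{k_{\ell_v}}$.

The leaves of the pieces are the leaves of $T$ and the elements of $c$. The marked leaves of the pieces along the spine are $\ell$ and the elements of $c$ that lie on the spine. Hence
\[
w(R^c)\prod_{v\in c}w(P_v^c)=w(T,\ell)\prod_{v\in c\text{ off the spine}}\frac{\jp{k_{\ell_v}}^a}{\jp{k_v}^a},
\]
and consequently
\begin{equation}\label{eq:weight}
w(T,\ell)\le w(R^c)\prod_{v\in c}(2|P_v^c|+1)^a\,w(P_v^c).
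\end{equation}

\smallskip
\emph{Patterns.} Define a \emph{pattern} recursively as a family, called its base, with patterns attached to some of the ordinary leaves of its skeleton (possibly to none). The families of the marked pieces of $(T,\ell,c)$ form a pattern, whose base is the family of $R^c$.

This pattern determines the family of $(T,\ell)$. Indeed, translating $(T,\ell)$ translates the pieces along the spine and does not affect the others, so it does not change the pattern. We may thus assume that the root momentum is $0$. A piece is determined by its family and its root momentum, so the pieces are recovered one after the other from the bottom up. This gives $T$. The leaf $\ell$ is found by following the marked leaves from the bottom piece.

Now pick any member in each family, together with a cut that achieves the maximum in the definition of $X\star Y$. Distinct families give distinct patterns. We use \eqref{eq:weight} and the additivity of degrees, and take the supremum over the choice of members. This gives
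\begin{equation}\label{eq:patterns}
\cN_{r'}(X\star Y)\le\sum_{\text{patterns}}w(S_0)\,r'^{\,|S_0|}X(S_0)\prod_S y(S),
\end{equation}
where $S_0$ is the base, $S$ runs through the other families of the pattern, counted with multiplicity, and $y(S)=(2|S|+1)^aw(S)\,r'^{\,|S|}Y(S)$.

\smallskip
\emph{Summation.} Let $x_N$ be the sum, over the patterns with at most $N$ levels, of the product of $y$ over all their families, base included. Then $x_0=0$ and
\[
x_{N+1}=\sum_Sy(S)(1+x_N)^{|S|+1}.
\]
If $x_N\le\beta$, then $(1+x_N)^{|S|+1}\le e^{2\beta|S|}$, and so
\[
x_{N+1}\le\sup_{n\ge1}\bigl((3n)^ae^{-\beta n}\bigr)\,\cN_r(Y)\le(3a/\beta)^a\,\cN_r(Y)\le\beta .
\]
Thus $x_N\le\beta$ for all $N$. The right-hand side of \eqref{eq:patterns} is then at most
\[
\sum_{S_0}w(S_0)\,r'^{\,|S_0|}X(S_0)\,e^{2\beta|S_0|}\le\cN_r(X).\qedhere
\]
\end{proof}

\subsection{The resonant masses of a family}

A family has infinitely many members, but their resonant masses form a very thin set.

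\begin{lem}\label{lem:thin}
For every $\eta>0$ there is a constant $C_\eta$ with the following property. Let $S$ be a family, and divide an interval of length $1$ into intervals $J$ of equal length $\rho\le1/3$. Then at most $C_\eta|S|\rho^{-\eta}$ of these intervals satisfy $\dist(m_T,J)\le3\rho$ for some $(T,\ell)\in S$.
\end{lem}

\begin{proof}
Within $S$, the momentum $k$ of the marked leaf runs through $\Z^d$, the root has momentum $k+q$ with $q$ fixed, and the other leaves do not change. By \eqref{eq:delta}, the numbers $|S|\,m_T$ form a translate of one of the sets
\[
D=\{\mu_{\sigma(k+q)}-\mu_{\sigma'k}:\ k\in\Z^d\}\qquad\text{or}\qquad D=\{\mu_k:\ k\in\Z^d\},
\]
where $\sigma,\sigma'\in\Sigma$. The second set occurs when the marked leaf is auxiliary.

We claim that the part of $D$ in any unit interval can be covered by $O(\rho^{-\eta})$ intervals of length $\rho$, uniformly in $q$ and in the unit interval. Note first that the set of values of a rapidly decreasing sequence has such a covering for every $\eta>0$, because only $O(\rho^{-\eta})$ of its terms exceed $\rho/2$ in modulus.

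In case (I), $D\subset\Z+U-U$ with $U=\{0\}\cup\{V_k:k\in\Z^d\}$. The claim follows by covering the bounded set $U$ with the exponent $\eta/2$.

In cases (II) and (III), $\mu_{\sigma k}=\Phi(k)+O(1)$ with $\deg\Phi\ge2$, where $\Phi(k)=k^2$ in case (II). If $q=0$, the first set $D$ is the set of values of a rapidly decreasing sequence, by \eqref{eq:hill} or because it is $\{0\}$. In the remaining situations, the elements of $D$ are $\Psi(k)+O(1)$, where $\Psi(k)=\Phi(k+q)-\Phi(k)$ with $q\ne0$, or $\Psi=\Phi$. This polynomial is not constant, and its leading coefficient is bounded away from $0$ uniformly in $q$. If $\Psi(k)=x+O(1)$, then $k$ lies within a bounded distance of one of the complex roots of $\Psi-x$. So $D$ has a bounded number of points in each unit interval. This proves the claim.

The resonant masses that matter lie in an interval of length $3$, which corresponds to $3|S|$ unit intervals for $D$. They are therefore covered by $O(|S|\rho^{-\eta})$ intervals of length at most $\rho$. Each of these is within distance $3\rho$ of at most $9$ intervals $J$.
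\end{proof}

\section{Small divisor estimates}\label{sec:estim}

It remains to justify \eqref{eq:key}.

\begin{thm}\label{thm:estim}
Let $L$ be of class \textup{(I)}, \textup{(II)} or \textup{(III)}, let $a>d$ and $0<\theta<1$. The set of masses $m$ that are resonant, or satisfy $\cN_r(\Pi_m^{\,\theta})=\infty$ for every $r>0$, has Hausdorff dimension at most $\theta$.
\end{thm}

\subsection{Majorants attached to dyadic intervals}

Fix a half-open interval $J_0$ of length $1$, a number $\kappa\in(0,1)$ and an integer $b_1\ge2/\kappa$. For $p\ge1$ define
\[
b_{p+1}=\lfloor(1+\kappa)b_p\rfloor,\qquad\rho_p=2^{-b_p}.
\]
Then $b_{p+1}\ge(1+\kappa/2)b_p\ge b_p+1$, so that $b_1+\dots+b_p\le3b_p/\kappa$. Hence
\begin{equation}\label{eq:scales}
\rho_{p+1}\ge\rho_p^{1+\kappa},\qquad\rho_1\cdots\rho_p\ge\rho_p^{3/\kappa},\qquad\rho_p\le2^{1-p}\rho_1 .
\end{equation}

The intervals of \emph{generation} $p\ge1$ are the half-open intervals of length $\rho_p$ that partition $J_0$, and $J_0$ is the only interval of generation $0$. An interval $J$ of generation $p\ge1$ lies in a unique interval $J'$ of generation $p-1$, its \emph{parent}.

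We attach functions of trees to these intervals. We start from
\[
A_{J_0}(T)=B_{J_0}(T)=\rho_1^{-\theta|T|}.
\]
For $J$ of generation $p\ge1$, we set
\begin{equation}\label{eq:AB}
\begin{gathered}
Y_J(T)=\begin{cases}A_{J'}(T)&\text{if }\dist(m_T,J)\le3\rho_p,\\ 0&\text{otherwise,}\end{cases}\\[1ex]
A_J=Y_J\star(\rho_{p+1}^{-\theta}Y_J),\qquad B_J=B_{J'}\star(\rho_{p+1}^{-\theta}Y_J).
\end{gathered}
\end{equation}
The functions $A_J$ will control the upper pieces of a tree, and the functions $B_J$ its bottom piece.

\begin{lem}\label{lem:compare}
Let $m\in J_0$, and let $J_p$ be the interval of generation $p$ that contains $m$. Given a tree $T$, define for $p\ge1$
\[
W_p=\{v\text{ inner node of }T:\ |\delta_v(m)|\le\rho_p\}.
\]
Then, for every $p\ge0$ and every piece $Q$ of $T$ cut along $W_{p+1}$,
\[
\prod_{v\text{ inner node of }Q}|\delta_v(m)|^{-\theta}\le
\begin{cases}A_{J_p}(Q)&\text{if $Q$ is an upper piece,}\\ B_{J_p}(Q)&\text{if $Q$ is the bottom piece.}\end{cases}
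\]
Here the divisors $\delta_v$ are those of the whole tree $T$.
\end{lem}

\begin{proof}
For $p=0$, the piece $Q$ has at most $|Q|$ inner nodes, and they all satisfy $|\delta_v(m)|>\rho_1$.

Let $p\ge1$, and let $c$ be the set of inner nodes of $Q$ that belong to $W_p$. These nodes are not in $W_{p+1}$, so each contributes at most $\rho_{p+1}^{-\theta}$ to the product. The other inner nodes of $Q$ are the inner nodes of the pieces of $Q$ cut along $c$.

Since $W_{p+1}\subset W_p$, these are pieces of $T$ cut along $W_p$, and the induction hypothesis applies to them. The one that contains the root of $T$, if there is one, contributes at most its value under $B_{J_{p-1}}$. Any other piece $P$ contributes at most $A_{J_{p-1}}(P)$. Lemma~\ref{lem:piece}, applied to the cut $W_p$, gives $|m-m_P|\le3\rho_p$, so that $A_{J_{p-1}}(P)=Y_{J_p}(P)$.

The product is thus bounded by the term associated with the cut $c$ in the definition of $A_{J_p}(Q)$ or of $B_{J_p}(Q)$.
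\end{proof}

\subsection{Counting the bad intervals}

Put $\beta_p=p^{-2}$ and
\[
r_0=\frac{\rho_1^\theta}{2C_0},\qquad r_p'=e^{-\beta_p}r_{p-1},\qquad r_p=e^{-3\beta_p}r_p'.
\]
The sequence $(r_p)$ decreases to a limit $r_\infty>0$. By \eqref{eq:total}, $\cN_{r_0}(A_{J_0})=\cN_{r_0}(B_{J_0})\le1$.

Let $\eta=\kappa^2/6$. By the last inequality in \eqref{eq:scales}, for every large enough $b_1$ we have
\begin{equation}\label{eq:large}
\rho_p^\kappa\le(3a)^{-a}\beta_p^{a+1}\quad\text{and}\quad C_\eta\,p^2\le\rho_p^{-\eta}\qquad\text{for all } p\ge1 .
\end{equation}
We assume this from now on.

We declare $J_0$ to be \emph{good}. An interval $J$ of generation $p\ge1$ whose parent is good is called \emph{good} if
\[
\cN_{r_p'}(Y_J)\le\rho_p^{\theta+2\kappa},
\]
and \emph{bad} otherwise.

\begin{lem}\label{lem:count}
Every good interval $J$ of generation $p\ge0$ satisfies $\cN_{r_p}(B_J)\le1$. For $p\ge1$, there are at most $\rho_p^{-\theta-3\kappa}$ bad intervals of generation $p$.
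\end{lem}

\begin{proof}
Let $J$ be good, of generation $p\ge1$. By \eqref{eq:scales}, $\rho_{p+1}^{-\theta}\le\rho_p^{-\theta-\kappa}$, so that $\cN_{r'_p}(\rho_{p+1}^{-\theta}Y_J)\le\rho_p^\kappa$. In view of \eqref{eq:large}, Proposition~\ref{prop:star} applies to both products in \eqref{eq:AB}. It gives
\begin{equation}\label{eq:step}
\cN_{r_p}(A_J)\le\cN_{r_p'}(Y_J),\qquad\cN_{r_p}(B_J)\le\cN_{r'_p}(B_{J'})\le\cN_{r_{p-1}}(B_{J'}).
\end{equation}
The first assertion follows by induction.

Let $M_0=1$. For $p\ge1$, let $M_p$ be the sum of $\cN_{r_p'}(Y_J)$ over the intervals $J$ of generation $p$ whose parent is good. By \eqref{eq:step}, the sum of $\cN_{r_p}(A_J)$ over the good intervals of generation $p$ is at most $M_p$. This also holds for $p=0$.

Fix a good interval $J'$ of generation $p-1$ and a family $S$. Each child $J$ of $J'$ satisfies $Y_J(S)\le A_{J'}(S)$. By Lemma~\ref{lem:thin}, $Y_J(S)\ne0$ for at most $C_\eta|S|\rho_p^{-\eta}$ of these children. Since $|S|e^{-\beta_p|S|}\le p^2$, we get
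\[
\sum_{J\text{ child of }J'}\cN_{r_p'}(Y_J)\le C_\eta\,p^2\rho_p^{-\eta}\,\cN_{r_{p-1}}(A_{J'})\le\rho_p^{-2\eta}\,\cN_{r_{p-1}}(A_{J'}).
\]
Summing over $J'$ gives $M_p\le\rho_p^{-2\eta}M_{p-1}$. By \eqref{eq:scales},
\[
M_p\le(\rho_1\cdots\rho_p)^{-2\eta}\le\rho_p^{-6\eta/\kappa}=\rho_p^{-\kappa}.
\]
Each bad interval of generation $p$ contributes more than $\rho_p^{\theta+2\kappa}$ to $M_p$, whence the second assertion.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:estim}]
Let $m\in J_0$ be non-resonant and lie in no bad interval. Then all the intervals $J_p$ containing $m$ are good. Let $\Pi^\circ_m(T)$ be the product of $|\delta_v(m)|^{-1}$ over the inner nodes of $T$.

For a given tree $T$, the set $W_{p+1}$ is empty when $p$ is large, and Lemma~\ref{lem:compare} then reads $\Pi_m^\circ(T)^\theta\le B_{J_p}(T)$. It follows that $(\Pi_m^\circ)^\theta(S)\le\liminf_pB_{J_p}(S)$ for every family $S$. Fatou's lemma and Lemma~\ref{lem:count} give
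\[
\cN_{r_\infty}\bigl((\Pi_m^\circ)^\theta\bigr)\le1 .
\]

To include the divisor of the root, we plant $T$ on a new root of sign $+1$. Its other children are an ordinary leaf of sign $+1$ and an auxiliary leaf, both of momentum $0$. The resulting tree $\widehat T$ satisfies $\Pi_m^\circ(\widehat T)=\Pi_m(T)$. This operation maps families to families injectively, preserves the weight and adds $1$ to the degree. Hence
\[
\cN_{r_\infty}(\Pi_m^{\,\theta})\le r_\infty^{-1}<\infty .
\]

Let $Z$ be the set of non-resonant $m\in J_0$ for which \eqref{eq:key} fails. It does not depend on $b_1$, and we have shown that the bad intervals cover it for every large $b_1$. By Lemma~\ref{lem:count} and \eqref{eq:scales},
\[
\sum_{J\text{ bad}}(\text{length of }J)^{\theta+4\kappa}\le\sum_{p\ge1}\rho_p^\kappa\le\frac{\rho_1^\kappa}{1-2^{-\kappa}},
\]
which tends to $0$ as $b_1\to\infty$. Therefore $\dim_HZ\le\theta+4\kappa$. Since $\kappa$ and $J_0$ are arbitrary and the resonant masses are countable, the theorem follows.
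\end{proof}

\appendix
\section{Products of eigenfunctions of a Hill operator}\label{sec:hill}

We prove Lemma~\ref{lem:coeff} in case (II). It rests on the well-known concentration of $\hat\phi_j$ near $\pm j$ (see \cite{CW93}), whose short proof we include.

Let $\varpi_j(k)=1+\bigl||k|-|j|\bigr|=\min(\jp{k-j},\jp{k+j})$. By \eqref{eq:hill},
\[
\varpi_j(k)\le1+|k^2-j^2|\le1+\|V\|_\infty+|k^2-\mu_j| .
\]
The eigenvalue equation reads $(k^2-\mu_j)\hat\phi_j(k)=-(\hat V*\hat\phi_j)(k)$, so that
\[
\varpi_j\,|\hat\phi_j|\le(1+\|V\|_\infty)\,|\hat\phi_j|+|\hat V|*|\hat\phi_j| .
\]
Set $\Lambda^{(N)}=\sup_{j,k}\varpi_j(k)^N|\hat\phi_j(k)|$; then $\Lambda^{(0)}\le1$. Since $\varpi_j(k)\le\jp{k-k'}\varpi_j(k')$,
\[
\Lambda^{(N+1)}\le\Bigl(1+\|V\|_\infty+\sum_k\jp k^N|\hat V(k)|\Bigr)\Lambda^{(N)}.
\]
All these constants are therefore finite. Choose $N>s+1$ and put $\chi(k)=\Lambda^{(N)}\jp k^{-N}$. This is an even element of $\ell^2_s$, and
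\[
|\hat\phi_j(k)|\le\chi(k-j)+\chi(k+j).
\]

Let $\tilde f_n(k)=|\hat f_n(k)|+|\hat f_n(-k)|$, and let $\tilde g_n$ be the convolution of $\tilde f_n$ with $n+1$ copies of $\chi$. Then $\tilde g_n$ is even and $\|\tilde g_n\|_s\le C^n$ for some $C$. Expanding the integral \eqref{eq:F} in Fourier series, we obtain
\[
|F_j^{j_1\dots j_n}|\le\sum_{\sigma_0,\dots,\sigma_n=\pm1}\tilde g_n(\sigma_0j-\sigma_1j_1-\dots-\sigma_nj_n).
\]
The sum is at most $2^{n+1}$ times its largest term. Since $\tilde g_n$ is even, the largest value is attained with $\sigma_0$ equal to the prescribed sign $\sigma$. Lemma~\ref{lem:coeff} thus holds with $g_n=2^{n+1}\tilde g_n$. \qed

\begin{thebibliography}{MPS25}

\bibitem[AM93]{AM93} M. Aizenman and S. Molchanov, Localization at large disorder and at extreme energies: an elementary derivation, \emph{Comm. Math. Phys.} 157 (1993), 245--278.

\bibitem[Ba05]{Ba05} D. Bambusi, Galerkin averaging method and Poincar\'e normal form for some quasilinear PDEs, \emph{Ann. Sc. Norm. Super. Pisa Cl. Sci.} (5) 4 (2005), 669--702.

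\bibitem[BV06]{BV06} V. Beresnevich and S. Velani, A mass transference principle and the Duffin--Schaeffer conjecture for Hausdorff measures, \emph{Ann. of Math.} 164 (2006), 971--992.

\bibitem[Bo05]{Bo05} J. Bourgain, On invariant tori of full dimension for 1D periodic NLS, \emph{J. Funct. Anal.} 229 (2005), 62--94.

\bibitem[Br71]{Br71} A. D. Bruno, Analytical form of differential equations, \emph{Trans. Moscow Math. Soc.} 25 (1971), 131--288, and 26 (1972), 199--239.

\bibitem[CW93]{CW93} W. Craig and C. E. Wayne, Newton's method and periodic solutions of nonlinear wave equations, \emph{Comm. Pure Appl. Math.} 46 (1993), 1409--1498.

\bibitem[Ec92]{Ec92} J. Ecalle, Singularit\'es non abordables par la g\'eom\'etrie, \emph{Ann. Inst. Fourier} 42 (1992), 73--164.

\bibitem[El96]{El96} L. H. Eliasson, Absolutely convergent series expansions for quasi periodic motions, \emph{Math. Phys. Electron. J.} 2 (1996), paper 4.

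\bibitem[FMS25]{FMS25} F. Fauvet, F. Menous and D. Sauzin, Explicit linearization of multi-dimensional germs and vector fields through Ecalle's tree expansions, arXiv:2507.13216.

\bibitem[Ho63]{Ho63} H. Hochstadt, Estimates on the stability intervals for Hill's equation, \emph{Proc. Amer. Math. Soc.} 14 (1963), 930--932.

\bibitem[Ja21]{Ja21} J. Jaquette, Quasiperiodicity and blowup in integrable subsystems of nonconservative nonlinear Schr\"odinger equations, arXiv:2108.00307.

\bibitem[Lu91]{Lu91} K. Lu, A Hartman--Grobman theorem for scalar reaction-diffusion equations, \emph{J. Differential Equations} 93 (1991), 364--394.

\bibitem[MPS25]{MPS25} J. E. Massetti, M. Procesi and L. Stolovitch, Invariant sets through resonant normal form for infinite dimensional holomorphic vector fields, arXiv:2511.04379.

\bibitem[Ni76]{Ni76} N. V. Nikolenko, On the complete integrability of the nonlinear Schr\"odinger equation, \emph{Funct. Anal. Appl.} 10 (1976), 209--220.

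\bibitem[Ni86]{Ni86} N. V. Nikolenko, The method of Poincar\'e normal forms in problems of integrability of equations of evolution type, \emph{Russian Math. Surveys} 41:5 (1986), 63--114.

\bibitem[Po11]{Po11} J. P\"oschel, Hill's potentials in weighted Sobolev spaces and their spectral gaps, \emph{Math. Ann.} 349 (2011), 433--458.

\bibitem[PS22]{PS22} M. Procesi and L. Stolovitch, About linearization of infinite-dimensional Hamiltonian systems, \emph{Comm. Math. Phys.} 394 (2022), 39--72; arXiv:2108.00060.

\bibitem[Si52]{Si52} C. L. Siegel, \"Uber die Normalform analytischer Differentialgleichungen in der N\"ahe einer Gleichgewichtsl\"osung, \emph{Nachr. Akad. Wiss. G\"ottingen Math.-Phys. Kl.} (1952), 21--30.

\bibitem[Ze78]{Ze78} E. Zehnder, C. L. Siegel's linearization theorem in infinite dimensions, \emph{Manuscripta Math.} 23 (1978), 363--371.

\end{thebibliography}

\end{document}
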